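\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf A SHORT PROOF OF THE POISSON LIMIT}
\smallskip
\centerline{\large\bf FOR THE GRENANDER ESTIMATOR AT ZERO}
\vspace{.6cm}

\begin{quotation}
\small\noindent {\it Abstract:}
Balabdaoui, Jankowski, Pavlides, Seregin and Wellner found the limit process of the
Grenander estimator near zero for a regularly varying distribution function. We give a
short pathwise proof of their theorem, based on the min--max formula, the strong law of
large numbers and one concavity inequality. Their accompanying limit for the relative
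error is false when the density is unbounded and the index of variation is one. We prove
it in every other case, and find the correct limit in that one.
\end{quotation}

\section{Introduction and Main Results}
\label{sec:intro}

Consider $n$ independent observations with a non-increasing density $f_0$ on $(0,\infty)$
and distribution function $F_0$. Write $X_{n:1}<\cdots<X_{n:n}$ for their order statistics
and $\FF_n$ for their empirical distribution function. The estimator of \citet{Gre56} is the
slope of the least concave majorant of $\FF_n$ on $[0,\infty)$. Throughout,
$\widehat f_n$ is its right-continuous version.

This estimator is inconsistent at the origin. For $f_0(0+)<\infty$, \citet{WS93} proved that
$\widehat f_n(0)/f_0(0+)\to_d\sup_{t>0}\NN(t)/t$, where $\NN$ is a Poisson process of rate
one. \citet{KL06} obtained limit laws for $\widehat f_n(n^{-\alpha})$, $0<\alpha<1$.
\citet{BJPSW} allowed $f_0$ to be unbounded, and described the whole process $\widehat f_n$
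on the scale of $X_{n:1}$. Their hypothesis is that, for some $\gamma>0$,
\begin{equation}\label{eq:RV}
\lim_{x\to0+}\frac{F_0(tx)}{F_0(x)}=t^\gamma,\qquad t>0 .
\end{equation}
Concavity of $F_0$ forces $\gamma\le1$. Take any sequence with $nF_0(a_n)\to1$. Then
$a_n\to0$, and so
\begin{equation}\label{eq:seq}
nF_0(a_nt)\to t^\gamma,\qquad t\ge0 .
\end{equation}
Write $\widehat h_\gamma$ for the right-hand slope of the least concave majorant of
$\NN(t^\gamma)$, $t\geq 0$. For $c>0$, the relative error and its counterpart in the limit are
\[
E_n(c)=\sup_{0<x\le ca_n}\left|\frac{\widehat f_n(x)}{f_0(x)}-1\right|,
\qquad
R_\gamma(c)=\sup_{0<t\le c}\left|\frac{t^{1-\gamma}\widehat h_\gamma(t)}{\gamma}-1\right| .
\]
The first is defined once $f_0(ca_n)>0$, hence for all large $n$. (For $c=0$ both suprema
are over the empty set.) Finally, put $Y_1=\sup_{t>0}\NN(t)/t$. By \citet{Pyke59},
\begin{equation}\label{eq:pyke}
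P(Y_1\le x)=1-1/x,\qquad x\ge1 .
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:RV} and $nF_0(a_n)\to1$, and fix $c>0$.\\
(i) \ $na_n\widehat f_n(a_n\,\cdot\,)\Rightarrow\widehat h_\gamma$ in $D[0,\infty)$ with
the Skorohod $J_1$ topology.\\
(ii) \ If $\gamma<1$ or $f_0(0+)<\infty$, then $E_n(c)\to_d R_\gamma(c)$.\\
(iii) \ In the remaining case, $\gamma=1$ and $f_0(0+)=\infty$,
\[
E_n(c)\to_d\max\{1,R_1(c)\}.
\]
Moreover, $R_1(c)=Y_1-1$ almost surely.
\end{thm}

Theorem 1.1 of \citet{BJPSW} consists of (i) and the assertion that
$E_n(c)\to_dR_\gamma(c)$ in all cases. (Numbering refers to the arXiv version.)
That assertion cannot be proved as it stands.

\begin{rem}\label{rem:false}\rm
Let $\gamma=1$ and $f_0(0+)=\infty$; for example, $f_0(x)=\log(1/x)$ on $(0,1)$.
Since $\widehat f_n$ is bounded, $\widehat f_n(x)/f_0(x)\to0$ as $x\to0+$. Hence
$E_n(c)\ge1$ for every sample. But $P(R_1(c)<1)=P(Y_1<2)=1/2$ by \eqref{eq:pyke}, so
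$E_n(c)$ does not converge in law to $R_1(c)$. The original argument takes the convergence
of $1/(na_nf_0(a_nt))$ to $t^{1-\gamma}/\gamma$ to be uniform down to $t=0$, and this
fails in exactly this case.
\end{rem}

Thus Theorem~\ref{thm:main} gives the original statement wherever it is true, and corrects
it elsewhere, with no added hypotheses. In particular, for $\beta>0$ the following replaces
Corollary 1.3(iii) of \citet{BJPSW}.

\begin{cor}\label{cor:log}
If $f_0(x)\sim C(\log(1/x))^\beta$ as $x\to0+$, with $C,\beta>0$, then for each $c>0$
\[
\sup_{0<x\le c/(n(\log n)^\beta)}\left|\frac{\widehat f_n(x)}{f_0(x)}-1\right|
\to_d\max\{1,Y_1-1\}.
\]
The limit has an atom of mass $1/2$ at $1$.
\end{cor}

The proof in \citet{BJPSW}, the only earlier one known to us, goes through the inverse
process. It combines a switching relation derived by convex duality, weak convergence of the
empirical process near zero, exponential bounds that localize an argmax (separately for
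$\gamma<1$ and $\gamma=1$), uniqueness of the limiting argmax, an argmax continuous mapping
theorem, and a tightness argument in $D[0,\infty)$. None of these is needed here. We build
the order statistics from the arrival times of $\NN$, and show that the position of the
$k$th observation and the height of the estimator just after it both converge almost surely.

Two of our tools are classical. The min--max formula is standard in isotonic estimation; see
\citet{RWD88}. The representation of uniform order statistics by Poisson arrival times can
be found in \citet[Chapter 8]{SW86}. \citet{LWZ81} used it to turn weak limits into almost
sure ones, and \citet{Sohl15} used it to bound the Grenander estimator. As we recall, it is
also how \citet{WS93} treat the single value $\widehat f_n(0)$. The step that makes these
tools sufficient for the whole process is inequality \eqref{eq:key} below.

Section~\ref{sec:minmax} contains the deterministic part of the argument. Appendix A
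deduces the results above from it.

\section{Min--max relations}
\label{sec:minmax}

Let $0=x_0<x_1<x_2<\cdots$ be a finite sequence, or an infinite one with
$\sup_{j\ge1}j/x_j<\infty$. Its counting function is $Z(t)=\#\{j\ge1:x_j\le t\}$. Let $H$ be
the least concave majorant of $Z$ on $[0,\infty)$, and denote the slope of the chord between
the points $P_i=(x_i,i)$ and $P_j=(x_j,j)$ by
\[
s(i,j)=\frac{j-i}{x_j-x_i},\qquad i<j .
\]
We prove the min--max formula in a form that does not require the supremum to be attained.

\begin{lem}\label{lem:minmax}
On each interval $[x_k,x_{k+1}]$, the function $H$ is affine with slope
\[
y_k=\min_{0\le i\le k}\ \sup_{j>k}\ s(i,j).
\]
\end{lem}

\noindent{\bf Proof.}
Note that $0<y_k<\infty$. Let $L$ be the lowest line of slope $y_k$ lying on or above
$P_0,\dots,P_k$. It passes through some $P_p$ with $p\le k$. If $i$ attains the minimum,
then every $P_j$ with $j>k$ lies on or below the line of slope $y_k$ through $P_i$, and
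hence on or below $L$. As $L$ is increasing, $L\ge Z$, and so $L\ge H$. Conversely, $H$ lies
on or above each chord $P_pP_j$. For $x_p\le t\le x_{k+1}$ this gives
\[
H(t)\ge p+(t-x_p)\sup_{j>k}s(p,j)\ge p+(t-x_p)y_k=L(t).
\]
Thus $H=L$ on $[x_p,x_{k+1}]$, which contains $[x_k,x_{k+1}]$. \hfill$\Box$
\medskip

Now let $0=T_0<T_1<\cdots$ be numbers with $T_j/j\to1$, let $0<\gamma\le1$, and take
$x_j=T_j^{1/\gamma}$. Then $j/x_j$ is bounded, so the lemma applies. For finite sequences
$0=x_{n,0}<\cdots<x_{n,n}$ we write $s_n(i,j)$ and $y_{n,k}$ for the corresponding slopes.

\begin{prop}\label{prop:conv}
Suppose that $G_n(x_{n,j})=T_j$ for $0\le j\le n$, where the functions $G_n$ are concave and
non-decreasing on $[0,\infty)$ and $G_n(t)\to t^\gamma$ for each $t$. Then, for every $k\ge0$,
\[
x_{n,k}\to x_k\qquad\mbox{and}\qquad y_{n,k}\to y_k .
\]
\end{prop}

\noindent{\bf Proof.}
If $0<u<x_k<v$, then for large $n$ we have $G_n(u)<T_k<G_n(v)$, and hence $u<x_{n,k}<v$.
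This proves the first claim, which is trivial for $k=0$. It follows that
$s_n(i,j)\to s(i,j)$ for fixed $i<j$.

For the second claim it is enough to show, for fixed $i\le k$, that
\[
M_n=\max_{k<j\le n}s_n(i,j)\quad\mbox{tends to}\quad M=\sup_{j>k}s(i,j).
\]
Termwise convergence gives $\liminf M_n\ge M$. Put $r_j=(j-i)/(T_j-T_i)$ for $j>i$. Since
$r_j\to1$, the numbers $C_m=\sup_{j\ge m}r_j/r_m\ge1$ also tend to $1$. By concavity,
\[
\frac{s_n(i,j)}{r_j}=\frac{G_n(x_{n,j})-G_n(x_{n,i})}{x_{n,j}-x_{n,i}}
\]
is non-increasing in $j$. Therefore
\begin{equation}\label{eq:key}
s_n(i,j)\le C_m\,s_n(i,m),\qquad k<m\le j\le n,
\end{equation}
with $C_m$ independent of $n$. Hence $M_n\le C_m\max_{k<j\le m}s_n(i,j)$ for $k<m\le n$, and
so $\limsup M_n\le C_mM$. Let $m\to\infty$. \hfill$\Box$

\section*{Appendix A: Proofs for Section 1}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $T_1<T_2<\cdots$ be the arrival times of $\NN$, and $T_0=0$. The vector
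$(T_1,\dots,T_n)/T_{n+1}$ is distributed as the order statistics of $n$ independent uniform
variables on $(0,1)$. Also, $F_0$ is continuous, and strictly increasing as long as it is
below $1$. Without changing the law of $\widehat f_n$ for any $n$, we may therefore take
\[
X_{n:j}=F_0^{-1}(T_j/T_{n+1}),\qquad 1\le j\le n .
\]
We show that all three limits then hold almost surely.

Fix an outcome for which $T_j/j\to1$ and no $x_j=T_j^{1/\gamma}$ equals $c$. Such outcomes
have probability one. Set
\[
x_{n,0}=0,\qquad x_{n,j}=X_{n:j}/a_n,\qquad G_n(t)=T_{n+1}F_0(a_nt).
\]
Then $G_n$ is concave and non-decreasing, $G_n(x_{n,j})=T_j$, and $G_n(t)\to t^\gamma$ by
\eqref{eq:seq}. Proposition~\ref{prop:conv} gives $x_{n,k}\to x_k$ and $y_{n,k}\to y_k$ for
every $k$. The counting functions of $(x_{n,j})$ and $(x_j)$ are $n\FF_n(a_nt)$ and
$\NN(t^\gamma)$. So, writing $h_n(t)=na_n\widehat f_n(a_nt)$, Lemma~\ref{lem:minmax} says that
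\[
h_n=y_{n,k}\ \mbox{ on }[x_{n,k},x_{n,k+1}),\qquad
\widehat h_\gamma=y_k\ \mbox{ on }[x_k,x_{k+1}).
\]

To prove (i), recall that $z_n\to z$ in $D[0,\infty)$ if, for each $K>0$, there are
increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\lambda_n(t)-t$ and
$z_n(\lambda_n(t))-z(t)$ tend to zero uniformly on $[0,K]$
\citep[Chapter 3, Proposition 5.3 and Remark 5.4]{EK86}. Choose $m$ with $x_m>K$. For
$n\ge m$, let $\lambda_n$ send $x_k$ to $x_{n,k}$ for $0\le k\le m$, be linear between these
points, and have slope one after $x_m$. For all $t\le K$,
\[
|\lambda_n(t)-t|\le\max_{k\le m}|x_{n,k}-x_k|,\qquad
|h_n(\lambda_n(t))-\widehat h_\gamma(t)|\le\max_{k<m}|y_{n,k}-y_k| .
\]
Both bounds tend to zero, and (i) follows.

For (ii) and (iii), put $g_n(t)=na_nf_0(a_nt)$ and $g(t)=\gamma t^{\gamma-1}$, so that
\[
E_n(c)=\sup_{0<t\le c}|h_n(t)/g_n(t)-1|,\qquad
R_\gamma(c)=\sup_{0<t\le c}|\widehat h_\gamma(t)/g(t)-1| .
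\]
We have
\begin{equation}\label{eq:dens}
g_n\to g\quad\mbox{locally uniformly on }(0,\infty).
\end{equation}
Indeed, if $t_n\to t>2\delta>0$, then by monotonicity $g_n(t_n)$ eventually lies between the
averages of $g_n$ over $[t+\delta,t+2\delta]$ and $[t-2\delta,t-\delta]$. These converge to
the averages of $g$ by \eqref{eq:seq}, and letting $\delta\to0$ gives $g_n(t_n)\to g(t)$.

Now let $m\geq0$ be such that $x_m<c<x_{m+1}$. For large $n$, also $x_{n,m}<c<x_{n,m+1}$, so
the points $x_{n,1},\dots,x_{n,m}$ cut $(0,c]$ into $m+1$ intervals on which $h_n$ is
constant. On each of them $h_n/g_n$ is monotone. Hence $E_n(c)$ is the largest of the $2m+2$
values of $|h_n/g_n-1|$ at the ends of these intervals, taking a one-sided limit at an open
end. In the same way, $R_\gamma(c)$ is the largest of $2m+2$ end values of
$|\widehat h_\gamma/g-1|$. By Proposition~\ref{prop:conv} and \eqref{eq:dens}, each end value
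converges to its counterpart, except possibly the one at zero. It remains to compare
\[
e_n=|y_{n,0}/g_n(0+)-1|\qquad\mbox{and}\qquad e=|y_0/g(0+)-1| .
\]
\begin{itemize}
\item If $f_0(0+)<\infty$, then $F_0(x)\sim f_0(0+)x$. So $\gamma=1$ and
$g_n(0+)\to1=g(0+)$, whence $e_n\to e$.
\item If $\gamma<1$, then $f_0(0+)=\infty$ by the previous case. So $g_n(0+)=g(0+)=\infty$
and $e_n=e=1$.
\item If $\gamma=1$ and $f_0(0+)=\infty$, then $e_n=1$. Since $g\equiv1$, the number $e$
occurs again at the other end of the first interval. So the largest of the other $2m+1$
limiting end values is still $R_1(c)$, and $E_n(c)\to\max\{1,R_1(c)\}$.
\end{itemize}
The first two cases prove (ii), and the third proves (iii).

Finally, for $\gamma=1$ we have $s(i,j)\to1$ as $j\to\infty$, so every $y_k$ is at least $1$.
As $\widehat h_1$ is non-increasing, $R_1(c)=y_0-1=\sup_{j\ge1}j/T_j-1=Y_1-1$.
\hfill$\Box$
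\medskip

\noindent{\bf Proof of Corollary~\ref{cor:log}.}
Here $f_0(0+)=\infty$ and $F_0(x)\sim Cx(\log(1/x))^\beta$. Thus $\gamma=1$, and we may take
$a_n=1/(Cn(\log n)^\beta)$. The supremum in question is $E_n(Cc)$, so
Theorem~\ref{thm:main}(iii) applies. The atom has mass $P(Y_1\le2)=1/2$ by \eqref{eq:pyke}.
\hfill$\Box$

\end{document}
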